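\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{array,booktabs}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\Inn}{Inn}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PSU}{PSU}
\DeclareMathOperator{\PSp}{PSp}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Sz}{Sz}
\newcommand{\F}{\mathbb{F}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\PP}{\mathrm{P}}

\title[Factorization by non-conjugate maximal subgroups]{A short proof that
factorization by all pairs of non-conjugate maximal subgroups forces solubility}
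\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
If any two non-conjugate maximal subgroups of a finite group factorize it, then
the group is soluble. This answer to Problem 10.34 of the Kourovka Notebook was
obtained recently by Sater and by Li and Yang. We give a short proof, which
includes the almost simple case. An orbit argument carries the hypothesis down
to an almost simple group. There a normal-closure argument shows that a
$p$-local maximal subgroup must absorb every stable subgroup of index prime to
$p$. This excludes the sporadic groups. It also reduces all groups of Lie type,
in one argument, to Guralnick's theorem on subgroups of prime power index. The
proof uses the classification of finite simple groups, but no classification of
factorizations, no primitive prime divisors and no new machine computation.
\end{abstract}

\maketitle

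\section{Introduction}\label{sec:intro}

We begin with the problem and its history, then outline the argument and list
what it takes from the literature. All groups are finite.

A group $G$ has \emph{property $\PP$} if $G=AB$ whenever $A$ and $B$ are
non-conjugate maximal subgroups of $G$. Ore showed that soluble groups have
this property \cite{Ore}. In Problem 10.34 of the Kourovka Notebook
\cite{Kourovka}, Monakhov asked whether a non-soluble group can have it. None
can.

\begin{theorem}[Main theorem]\label{thm:main}
Every finite group with property $\PP$ is soluble.
\end{theorem}

Tikhonenko and Tyutyanov settled the problem for almost simple groups
\cite{TT}, and they mention an earlier announcement of the answer by Zenkov.
Sater proved the full theorem \cite{Sater}. He quotes \cite{TT} for simple
socles and excludes socles $S^k$, $k\geq2$, by a valuation inequality. That
inequality is checked family by family, using Zsigmondy primes, lists of
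maximal subgroups and computer certificates. A second proof, by Li and Yang
\cite{LiYang}, lifts non-factorizing subgroups from an almost simple group to a
group with product socle. We know their preprint only through its description
in \cite{Sater}. No result of these three papers is assumed below.

\subsection*{Proof mechanism}
Let $G$ have property $\PP$, and let $S$ be a simple factor of a non-abelian
minimal normal subgroup. The group $X$ induced on $S$ by $N_G(S)$ inherits the
factorization property for its maximal subgroups that cut $S$ properly. The
number of simple factors plays no further part.

If $X=AB$, then the normal closure of a normal subgroup of $A$ lying in $B$
stays inside $B$. So a $p$-local maximal subgroup cannot factorize with a
core-free subgroup containing a Sylow $p$-subgroup of $S$. In Lie type this
forces the Borel normalizer to be maximal. Factorizing it against an overgroup
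of the Cartan normalizer produces a subgroup of $S$ whose index is a power of
the defining characteristic, and such subgroups almost never exist. For a
sporadic group, one $2$-local maximal subgroup and one subgroup of odd index
suffice.

\subsection*{Contribution and dependence}
Table~\ref{tab:sources} gives the origin of each ingredient. The simplification
offered here is the combination of Sections~\ref{sec:criterion}
and~\ref{sec:families}, in which one elementary lemma and one argument with
$BN$-pairs replace the analysis of the individual families of Lie type. The
descent in Section~\ref{sec:reduction} is of the same kind as the lifting
attributed to Li and Yang, and we claim no priority for it.

\begin{table}[htbp]
\small
\begin{tabular}{@{}p{0.45\textwidth}p{0.49\textwidth}@{}}
\toprule
Ingredient & Origin and status \\
\midrule
Maximal subgroups of product type and their factorizations
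 & Known ideas \cite{AS,Kovacs,Baumeister,Sater,LiYang}; proved here in the
   form needed \\
Stable classes; graph-invariant parabolics & Used for this problem in \cite{Sater} \\
Normal-closure argument & Classical, in the spirit of \cite{Ore}; proved here \\
Almost simple case & In substance the theorem of \cite{TT}; reproved here \\
The simple groups and their $BN$-pairs & Quoted from \cite{Carter,GLS3} \\
Subgroups of prime power index & Quoted from \cite{Guralnick}; used only in
   rank at most $2$ \\
One or two subgroups of each sporadic group & Quoted from \cite{ATLAS} \\
\bottomrule
\end{tabular}
\caption{Sources of the ingredients.}
\label{tab:sources}
\end{table}

\section{Reduction to the almost simple case}\label{sec:reduction}

This section passes from an arbitrary group with property $\PP$ to an almost
simple group. We use freely that $G=AB$ if and only if $B$ is transitive on the
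cosets of $A$. The letter $S$ always denotes a non-abelian simple group,
identified with $\Inn(S)$, and $S\leq X\leq\Aut(S)$.

\begin{definition}\label{def:M}
Let $\M(X)$ be the set of maximal subgroups $A$ of $X$ with $1<A\cap S<S$. We
say that $X$ has \emph{property $\PP_0$} if $X=AB$ for all non-conjugate
$A,B\in\M(X)$.
\end{definition}

For $A\in\M(X)$, the maximality of $A$ and the simplicity of $S$ give
\begin{equation}\label{eq:basic}
 X=AS,\qquad A=N_X(A\cap S).
\end{equation}

\begin{proposition}[Descent]\label{prop:descent}
Let $G$ have property $\PP$ and a non-abelian minimal normal subgroup
$N=S_1\times\dots\times S_k$, with each $S_i$ simple. Put $S=S_1$ and
$K=N_G(S)$, and let $X$ be the image of $K$ in $\Aut(S)$. Then $X$ has property
$\PP_0$.
\end{proposition}

\begin{proof}
\emph{Step 1 (lifting).} Let $A\in\M(X)$ and $V=A\cap S$. Let $\C_i$ be the set
of $G$-conjugates of $V$ that lie in $S_i$. An element of $G$ carrying one
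member of $\C_1$ to another lies in $K$. So by \eqref{eq:basic}, $\C_1$ is a
single $S$-class, and hence each $\C_i$ is a single $S_i$-class. Let $\Omega_A$
consist of the sets $\{V_1,\dots,V_k\}$ with $V_i\in\C_i$. Then $G$ acts on
$\Omega_A$ by conjugation, and $N$ is transitive. Fix such a set with $V_1=V$,
and let $M_A$ be its stabilizer in $G$.

We have $G=M_AN$, so $M_A$ is transitive on the factors $S_i$, and
$K=(M_A\cap K)N$. Also $M_A\cap S=N_S(V)=V$. The image of $M_A\cap K$ in $X$
therefore supplements $S$, contains $A\cap S$, and lies in $N_X(V)=A$. It
follows that this image is $A$.

\emph{Step 2 (maximality).} The subgroup $M_A$ is proper. Let $M_A\leq H<G$.
Then $H\cap S\neq S$, since otherwise $H$ contains every $S_i$, and so contains
$M_AN=G$. By Step~1, $H\cap S$ contains $V$ and is normalized by $A$. Thus
$A(H\cap S)$ is a subgroup of $X$ meeting $S$ in $H\cap S$, and the maximality
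of $A$ gives $H\cap S=V$. Conjugating by $M_A$, we get $H\cap S_i=V_i$ for all
$i$. Since $H$ permutes these intersections, $H=M_A$. So $M_A$ is maximal in
$G$.

\emph{Step 3 (non-conjugacy).} Let $B\in\M(X)$ be non-conjugate to $A$. If
$M_A$ and $M_B$ were conjugate in $G=M_AN$, they would be conjugate under $N$.
Their intersections with $S$, namely $A\cap S$ and $B\cap S$, would then be
conjugate in $S$. By \eqref{eq:basic} this is impossible.

\emph{Step 4 (factorization).} Property $\PP$ now gives $G=M_AM_B$, so $M_B$ is
transitive on $\Omega_A$. Let $\mathcal O$ be an orbit of $M_B$ on
$\C_1\cup\dots\cup\C_k$. As $M_B$ is transitive on the factors, $\mathcal O$
meets every $\C_i$, and so contains a member of $\Omega_A$ as a subset. By
transitivity it contains every member of $\Omega_A$. Hence
$\mathcal O=\C_1\cup\dots\cup\C_k$, and $M_B\cap K$ is transitive on $\C_1$.
Its image in $X$ is $B$, and $\C_1$ is the $X$-class of $V$, with stabilizer
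$A$. Therefore $X=AB$.
\end{proof}

\section{Stable subgroups and the local criterion}\label{sec:criterion}

It remains to show that property $\PP_0$ never holds. The lemma in this section
is the main tool.

\begin{definition}\label{def:stable}
A subgroup $W$ with $1<W<S$ is \emph{stable} if $X=N_X(W)S$, that is, if $X$
preserves the $S$-class of $W$.
\end{definition}

If $W$ is stable, then $N_X(W)$ is a proper subgroup of $X$, and every maximal
subgroup containing it belongs to $\M(X)$. If $W$ is also maximal in $S$, then
$N_X(W)$ itself belongs to $\M(X)$ and meets $S$ in $W$. By Sylow's theorem,
the non-trivial Sylow subgroups of $S$ and their normalizers in $S$ are stable.

\begin{lemma}[Local criterion]\label{lem:local}
Suppose that $X$ has property $\PP_0$. Let $A\in\M(X)$ and $V=A\cap S$, and
suppose that $O_p(V)\neq1$ for a prime $p$. Then every stable subgroup $W$ with
$p\nmid|S:W|$ lies in an $S$-conjugate of $V$.
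\end{lemma}

\begin{proof}
The subgroup $Q=O_p(V)$ is normal in $A$. After conjugating $W$ in $S$, we may
assume that $Q\leq W$. Choose $B\in\M(X)$ containing $N_X(W)$. If $X=AB$, then
\[
 1<\langle Q^X\rangle=\langle Q^B\rangle\leq B\cap S<S,
\]
contrary to the simplicity of $S$. So $B$ is conjugate to $A$. By
\eqref{eq:basic}, $B=A^s$ with $s\in S$, and then $W\leq V^s$.
\end{proof}

\begin{example}[The criterion for $\PSL(2,11)$]\label{ex:11}
Let $S=\PSL(2,11)$. Its involutions are all conjugate, and their centralizers
are maximal subgroups $V$, dihedral of order $12$ \cite{ATLAS}. Thus $V$ is
stable and $O_2(V)\neq1$. A Sylow $2$-normalizer $W\cong A_4$ is stable, has
odd index, and does not embed in $V$. So no $X$ with this socle has property
$\PP_0$.
\end{example}

\section{The infinite families}\label{sec:families}

The alternating groups are immediate. The groups of Lie type, twisted or not,
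are treated together.

\subsection{Alternating groups}

\begin{proposition}\label{prop:alt}
If $S=A_n$ with $n\geq5$ and $n\neq6$, then $X$ does not have property $\PP_0$.
\end{proposition}

\begin{proof}
Here $X$ is $A_n$ or $S_n$, and it is primitive both on points and on unordered
pairs. The two stabilizers are non-conjugate members of $\M(X)$. The stabilizer
of a pair is not transitive on points, so their product is not $X$.
\end{proof}

\subsection{Groups of Lie type}

We regard $\Sp(4,2)'\cong A_6$, $G_2(2)'$ and ${}^2G_2(3)'$ only as
$\PSL(2,9)$, $\PSU(3,3)$ and $\PSL(2,8)$, and we count the Tits group with the
sporadic groups. A simple group $S$ of Lie type then has a unique defining
characteristic $p$, except for
\begin{equation}\label{eq:iso}
 \PSL(2,4)\cong\PSL(2,5)\cong A_5,\quad \PSL(3,2)\cong\PSL(2,7),\quad
 \PSU(4,2)\cong\PSp(4,3);
\end{equation}
see \cite[\S2.2]{GLS3}. For these three groups we take $p=2$.

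Let $U$ be a Sylow $p$-subgroup of $S$. Let $I$ be the node set of the Coxeter
diagram of the natural $BN$-pair; this diagram is a tree. We need the following
standard facts \cite[Chs.~8 and~13]{Carter}, \cite[\S\S2.3--2.6]{GLS3}.
\begin{enumerate}
\item[(L1)] The Borel subgroup $P_\varnothing=N_S(U)$ is $U\rtimes T$, where
$T$ is an abelian $p'$-group and $N_S(T)\not\leq P_\varnothing$. We have $T=1$
only if $S$ is untwisted and defined over $\F_2$.
\item[(L2)] The overgroups of $P_\varnothing$ in $S$ are the parabolic
subgroups $P_J$, $J\subseteq I$. The subgroup $P_J$ lies in a conjugate of
$P_{J'}$ if and only if $J\subseteq J'$. If $J\neq I$, then $O_p(P_J)\neq1$.
\item[(L3)] An automorphism of $S$ normalizing $U$ permutes the $P_J$ according
to a graph automorphism of the tree on $I$.
\end{enumerate}
We also need one classical consequence of the classification.

\begin{theorem}[Guralnick {\cite[Theorem~1]{Guralnick}}]\label{thm:gur}
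If a non-abelian simple group $S$ has a subgroup of index $p^a>1$, with $p$
prime, then one of the following holds:
\begin{enumerate}
\item[(a)] $S\cong A_n$ and $p^a=n$;
\item[(b)] $S\cong\PSL(d,r)$ and $p^a=(r^d-1)/(r-1)$;
\item[(c)] $(S,p^a)$ is $(\PSL(2,11),11)$, $(M_{11},11)$, $(M_{23},23)$ or
$(\PSU(4,2),27)$.
\end{enumerate}
\end{theorem}

\begin{proposition}\label{prop:lie}
If $S$ is of Lie type, then $X$ does not have property $\PP_0$.
\end{proposition}

\begin{proof}
Suppose that it does. By Example~\ref{ex:11} and Proposition~\ref{prop:alt},
$S$ is not isomorphic to $\PSL(2,11)$, or to $A_n$ with $n\neq6$. Put
$Y=N_X(U)$, so that $X=YS$ and $Y\cap S=P_\varnothing$.

\emph{Step 1 ($Y$ is maximal).} Choose $A\in\M(X)$ containing $Y$. Then
$A\cap S=P_J$ for some $Y$-invariant $J\neq I$. If $J\neq\varnothing$, then
$P_{I\setminus J}$ is a proper subgroup of $S$ normalized by $Y$. So it is
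stable, and its index is prime to $p$. By (L2) it lies in no conjugate of
$P_J$, which contradicts Lemma~\ref{lem:local}. Hence $J=\varnothing$ and
$A=Y(A\cap S)=Y$.

It follows that $Y$ is transitive on $I$, since a non-empty proper invariant
subset $J'$ would give $Y<YP_{J'}<X$. A finite vertex-transitive tree has at
most two vertices, so $|I|\leq2$.

\emph{Step 2 (the case $T=1$).} The groups $A_1(2)$, $B_2(2)$ and $G_2(2)$ are
not simple. So if $T=1$, then (L1) gives $S=\PSL(3,2)$. Here $|X:S|\leq2$, and
$Y$ is a $2$-group. Let $D$ be a Sylow $3$-subgroup of $S$, so that
$|N_S(D)|=6$, and choose $B\in\M(X)$ containing $N_X(D)$. Then $B$ is not
conjugate to $Y$, so $X=YB$. Thus $|S:B\cap S|=|X:B|$ is a power of $2$
dividing $168/6=28$. But $S$ has no proper subgroup of index at most $4$. Hence
$T\neq1$, and in particular $S\not\cong\PSL(3,2)$.

\emph{Step 3 (a subgroup of $p$-power index).} By the Schur--Zassenhaus
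theorem, the subgroups of order $|T|$ in $P_\varnothing$ are conjugate under
$U$. The Frattini argument gives $Y=UN_Y(T)$. So $T$ is stable, and we may
choose $B\in\M(X)$ containing $N_X(T)$.

Suppose that $B$ is conjugate to $Y$. Then $N_S(T)\leq P_\varnothing^{\,s}$ for
some $s\in S$. We have $T^{s^{-1}}=T^u$ for some $u\in U$, so $us\in N_S(T)$
and
\[
 N_S(T)=N_S(T)^{(us)^{-1}}\leq P_\varnothing^{\,u^{-1}}=P_\varnothing,
\]
contrary to (L1). Property $\PP_0$ therefore gives
\[
 X=YB=UN_Y(T)B=UB.
\]
So $B\cap S$ is a proper subgroup of $S$ whose index is a power of $p$.

\emph{Step 4 (contradiction).} Apply Theorem~\ref{thm:gur}. In case (a),
$n\neq6$, and these groups have been excluded. In case (b), $p\nmid r$, so $S$
is of Lie type in two characteristics. By \eqref{eq:iso} it is $A_5$ or
$\PSL(3,2)$, and both have been excluded. In case (c), $\PSL(2,11)$ has been
excluded, the Mathieu groups are not of Lie type, and for $\PSU(4,2)$ we chose
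$p=2$.
\end{proof}

\section{Classification coverage and proof of the main theorem}
\label{sec:coverage}

We now assemble the cases.

\begin{proposition}[Coverage]\label{prop:coverage}
No almost simple group has property $\PP_0$.
\end{proposition}

\begin{proof}
By the classification of finite simple groups, the socle is an alternating
group, a group of Lie type, one of the $26$ sporadic groups, or the Tits group.
Apply Propositions~\ref{prop:alt}, \ref{prop:lie} and~\ref{prop:sporadic},
treating $A_6$ as $\PSL(2,9)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $G$ be non-soluble with property $\PP$, and let $R$ be its soluble radical.
Non-conjugate maximal subgroups of $G/R$ have non-conjugate maximal preimages
in $G$, so $G/R$ has property $\PP$. This quotient has a non-abelian minimal
normal subgroup. Proposition~\ref{prop:descent} yields an almost simple group
with property $\PP_0$, contrary to Proposition~\ref{prop:coverage}.
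\end{proof}

\section{Conclusion}\label{sec:conclusion}

The factorization hypothesis descends to a single simple factor. There it is
refuted by maximal subgroups that, for the most part, need only be shown to
exist: in Lie type the overgroup $B$ of $N_X(T)$ is never identified. The
classification of finite simple groups is still needed, both directly and
through Theorem~\ref{thm:gur}. We do not know whether it can be avoided.

\appendix

\section{Sporadic groups and the Tits group}\label{app:sporadic}

The remaining $27$ groups are excluded by Lemma~\ref{lem:local} with $p=2$. The
only data needed are in Tables~\ref{tab:even} and~\ref{tab:odd}, which are
taken from the \textsc{Atlas} \cite{ATLAS}; see also \cite[\S4]{Wilson} for the
sporadic groups. Each listed subgroup is maximal in $S$. When $\Out(S)\neq1$ it
has order $2$, and each listed subgroup extends to a subgroup of twice its
order in $\Aut(S)$ that is not contained in $S$. So all the listed subgroups
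are stable for every $X$. We do not use the completeness of any list of maximal
subgroups.

\begin{proposition}[Sporadic and Tits cases]\label{prop:sporadic}
If $S$ is a sporadic group or ${}^2F_4(2)'$, then $X$ does not have property
$\PP_0$.
\end{proposition}

\begin{proof}
Take $V$ from the tables. Then $A=N_X(V)$ belongs to $\M(X)$, $A\cap S=V$, and
$O_2(V)\neq1$. In Table~\ref{tab:even} the index of $V$ is even, and we let $W$
be a Sylow $2$-subgroup of $S$. In Table~\ref{tab:odd} we take the listed $W$,
a maximal subgroup not isomorphic to $V$. In both cases $W$ is stable, has odd
index, and lies in no conjugate of $V$. Apply Lemma~\ref{lem:local}.
\end{proof}

\begin{table}[htbp]
\small
\renewcommand{\arraystretch}{1.1}
\begin{tabular}{@{}llc@{\qquad}llc@{}}
\toprule
$S$ & $V$ & $|V|_2,\ |S|_2$ & $S$ & $V$ & $|V|_2,\ |S|_2$ \\
\midrule
$M_{12}$ & $2\times S_5$ & $2^4,\ 2^6$ &
$\mathrm{Co}_3$ & $2\times M_{12}$ & $2^7,\ 2^{10}$ \\
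$M_{22}$ & $2^3{:}\PSL(3,2)$ & $2^6,\ 2^7$ &
$\mathrm{He}$ & $S_4\times\PSL(3,2)$ & $2^6,\ 2^{10}$ \\
$J_2$ & $A_4\times A_5$ & $2^4,\ 2^7$ &
$\mathrm{Ru}$ & $(2^2\times\Sz(8)){:}3$ & $2^8,\ 2^{14}$ \\
$J_3$ & $2^4{:}(3\times A_5)$ & $2^6,\ 2^7$ &
$\mathrm{Fi}_{22}$ & $2.\PSU(6,2)$ & $2^{16},\ 2^{17}$ \\
$J_4$ & $2^{10}{:}\PSL(5,2)$ & $2^{20},\ 2^{21}$ &
$\mathrm{Fi}_{23}$ & $S_4\times\Sp(6,2)$ & $2^{12},\ 2^{18}$ \\
$\mathrm{HS}$ & $2^4.S_6$ & $2^8,\ 2^9$ &
$\mathrm{Fi}_{24}'$ & $2.\mathrm{Fi}_{22}{:}2$ & $2^{19},\ 2^{21}$ \\
$\mathrm{Suz}$ & $(A_4\times\PSL(3,4)){:}2$ & $2^9,\ 2^{13}$ &
$\mathrm{HN}$ & $2.\mathrm{HS}.2$ & $2^{11},\ 2^{14}$ \\
$\mathrm{Co}_1$ & $(A_4\times G_2(4)){:}2$ & $2^{15},\ 2^{21}$ &
$\mathbb B$ & $2.{}^2E_6(2){:}2$ & $2^{38},\ 2^{41}$ \\
$\mathrm{Co}_2$ & $(2^{1+6}\times2^4).A_8$ & $2^{17},\ 2^{18}$ &
$\mathbb M$ & $2.\mathbb B$ & $2^{42},\ 2^{46}$ \\
\bottomrule
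\end{tabular}
\caption{A $2$-local maximal subgroup $V$ of even index.}
\label{tab:even}
\end{table}

\begin{table}[htbp]
\small
\renewcommand{\arraystretch}{1.1}
\begin{tabular}{@{}lllr@{}}
\toprule
$S$ & $V$ & $W$ & $|S:W|$ \\
\midrule
$M_{11}$ & $2.S_4$ & $M_{10}$ & $11$ \\
$M_{23}$ & $2^4{:}A_7$ & $M_{22}$ & $23$ \\
$M_{24}$ & $2^6{:}3.S_6$ & $2^4{:}A_8$ & $759$ \\
$J_1$ & $2\times A_5$ & $2^3{:}7{:}3$ & $1045$ \\
$\mathrm{McL}$ & $2.A_8$ & $\PSU(4,3)$ & $275$ \\
$\mathrm{O'N}$ & $4^3.\PSL(3,2)$ & $4.\PSL(3,4){:}2$ & $2857239$ \\
$\mathrm{Ly}$ & $2.A_{11}$ & $3.\mathrm{McL}{:}2$ & $9606125$ \\
$\mathrm{Th}$ & $2^{1+8}.A_9$ & $2^5.\PSL(5,2)$ & $283599225$ \\
${}^2F_4(2)'$ & $2^2.[2^8].S_3$ & $2.[2^8].5.4$ & $1755$ \\
\bottomrule
\end{tabular}
\caption{A $2$-local maximal subgroup $V$ and a second maximal subgroup $W$ of
odd index.}
\label{tab:odd}
\end{table}

\begin{thebibliography}{99}

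\bibitem{AS}
M.~Aschbacher and L.~Scott, \emph{Maximal subgroups of finite groups},
J. Algebra \textbf{92} (1985), 44--80.

\bibitem{Baumeister}
B.~Baumeister, \emph{Factorizations of primitive permutation groups},
J. Algebra \textbf{194} (1997), 631--653.

\bibitem{Carter}
R.~W.~Carter, \emph{Simple Groups of Lie Type}, Wiley, 1972.

\bibitem{ATLAS}
J.~H.~Conway, R.~T.~Curtis, S.~P.~Norton, R.~A.~Parker and R.~A.~Wilson,
\emph{Atlas of Finite Groups}, Clarendon Press, 1985.

\bibitem{GLS3}
D.~Gorenstein, R.~Lyons and R.~Solomon, \emph{The Classification of the Finite
Simple Groups, Number~3}, Amer. Math. Soc., 1998.

\bibitem{Guralnick}
R.~M.~Guralnick, \emph{Subgroups of prime power index in a simple group},
J. Algebra \textbf{81} (1983), 304--311.

\bibitem{Kourovka}
E.~I.~Khukhro and V.~D.~Mazurov (eds.), \emph{Unsolved Problems in Group
Theory. The Kourovka Notebook}, 21st ed., Novosibirsk, 2026.

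\bibitem{Kovacs}
L.~G.~Kov\'acs, \emph{Maximal subgroups in composite finite groups},
J. Algebra \textbf{99} (1986), 114--131.

\bibitem{LiYang}
Li and Yang, preprint dated 19 August 2026, as described in
\cite[\S1]{Sater}.

\bibitem{Ore}
O.~Ore, \emph{Contributions to the theory of groups of finite order},
Duke Math. J. \textbf{5} (1939), 431--460.

\bibitem{Sater}
R.~Sater, \emph{Finite groups that are the product of every pair of
non-conjugate maximal subgroups are soluble}, arXiv:2608.02970 (2026).

\bibitem{TT}
T.~V.~Tikhonenko and V.~N.~Tyutyanov, \emph{On factorization of finite almost
simple groups by nonconjugate maximal subgroups}, Siberian Math. J.
\textbf{51} (2010), 174--177.

\bibitem{Wilson}
R.~A.~Wilson, \emph{Maximal subgroups of sporadic groups}, arXiv:1701.02095
(2017).

\end{thebibliography}

\end{document}
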